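\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}

\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cW}{{\cal W}}
\newcommand{\ind}{{\rm ind}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\str}{{\rm str}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\tF}{\widetilde F}

\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{teo}{Theorem}
\newtheorem{pred}{Proposition}
\newtheorem{conj}{Conjecture}

\title{An analytic index theorem for Poisson manifolds
and singular foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

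\begin{abstract}
We extend Connes' measured index theorem to singular foliations
with a smooth invariant transverse volume form. No condition is
imposed on the singularities. For every closed unimodular Poisson
manifold this identifies the top coefficient of the algebraic index
with the index of a Dirac operator on the symplectic leaves. We obtain
all the coefficients in dimension at most four and, under an
integrability condition, in every dimension.
\end{abstract}

\section{Introduction}

The algebraic index theorem for symplectic manifolds \cite{Fedosov},
\cite{NT} was extended to Poisson manifolds by D. Tamarkin and
B. Tsygan \cite{TT}, by V. Dolgushev and V. Rubtsov \cite{DR}, and by
A. Cattaneo, G. Felder and T. Willwacher \cite{CFW}. On a prequantized
symplectic manifold the algebraic index is the index of a Dirac operator.
On a regular Poisson manifold the same is true in the sense of A. Connes'
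index theorem for measured foliations \cite{Connes}. But the algebraic
theorem allows the rank of the Poisson structure to vary arbitrarily,
and the analytic one does not allow it to vary at all. In this paper we
remove the regularity assumption from the analytic theorem.

Let $(M,\pi)$ be a closed connected $C^\infty$ Poisson manifold of
dimension $n$, with $\pi\ne0$. The index density of \cite{DR} assigns
to a vector bundle $E$ on $M$ a class in the zeroth Poisson homology.
According to \cite{CFW}, for the star product with Kontsevich's class
$\hbar\pi$ it is represented by the function
\begin{equation}\label{alg}
\ind_h(E)=\sum_{k=0}^{d}\frac{h^k}{k!}\,
\iota_\pi^k\big(\widehat A(M)\,\ch(E)\big)_{2k}\,.
\end{equation}
Here $2d$ is the maximal rank of $\pi$,
$\iota_\pi(\xi\wedge\xi')=\pi(\xi,\xi')$, and $h$ is $\hbar$ times a
universal constant which comes from the normalization of characteristic
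forms. We take (\ref{alg}) as a definition and regard $h$ as a positive
number.

Assume that $M$ is unimodular, that is, it has a volume form $\mu$
preserved by Hamiltonian flows. Let $U$ be the open set where $\pi$
has rank $2d$ and let $\om$ be the symplectic form of the leaves in $U$,
with the sign convention $\iota_\pi\om=d$.

\begin{pred}\label{nu}
The smooth form $\nu$ on $M$ defined by
$\beta\wedge\nu=\frac1{d!}(\iota_\pi^d\beta)\,\mu$ for all $2d$-forms
$\beta$ is closed and decomposable. It is non-zero exactly on $U$, where
its kernel is tangent to the symplectic leaves and
\begin{equation}\label{leafwise}
\ind_h(E)\,\mu=h^d\big(e^{\om/h}\widehat A(M)\,\ch(E)\big)_{2d}\wedge\nu\,.
\end{equation}
\end{pred}
{\bf Proof.} In Darboux coordinates on $U$, with Casimirs $z$, invariance
gives $\mu=a(z)\,\om^d/d!\wedge dz$. So $\nu=a(z)\,dz$, and
(\ref{leafwise}) is linear algebra. Outside $U$ we have $\nu=0$.
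Hence $d\nu$ vanishes on a dense set. $\Box$

\medskip
We call any smooth closed decomposable form $\nu$ on a closed oriented
manifold a {\it singular measured foliation}. Its leaves are the leaves
of $\ker\nu$ on $\{\nu\ne0\}$. In the induced metric they may be
incomplete and have unbounded curvature.

Our main result (Theorem \ref{res}) says that almost all leaves carry
complete metrics of bounded geometry and finite total volume whose
Pontryagin numbers can be computed on $M$. Consequently
(Theorem \ref{index}) the leafwise Dirac and signature operators
have kernels of finite von Neumann dimension, and
\begin{equation}\label{main}
\ind(\cD_E)=\int_M\widehat A(M)\,\ch(E)\wedge\nu\,,\qquad
{\rm sign}^{(2)}=\int_M L(M)\wedge\nu\,.
\end{equation}
The singular set contributes nothing.

For a Poisson manifold the first integral in (\ref{main}) is the
coefficient of $h^d$ in $\int\ind_h(E)\,\mu$. The other coefficients should
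come from twisting by the prequantum line bundle. We prove this when $d=1$
and when $|\pi^d|^{-1}$ is integrable, which covers all unimodular Poisson
manifolds of dimension at most four. We have not been able to prove it in
general.

Let us mention the closest earlier work. Connes' theorem has been extended
to regular foliations of manifolds with ends \cite{Antonini}, \cite{BH} and
to Lie groupoids \cite{PPT}; see \cite{AAS} for a recent proof.
I. Androulidakis and G. Skandalis \cite{AS} constructed a $K$-theoretic
analytic index for finitely generated singular foliations. Here no finite
generation is assumed, and we get a cohomological formula. Bounded geometry
with finite volume is the setting of J. Cheeger and M. Gromov \cite{CG}.

Our proof uses Y. Yomdin's method of iterated reparametrization
\cite{Yomdin}, \cite{Gromov} in place of resolution of singularities. We
need a version in which the charts form a single diffeomorphism. It is close
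in spirit to W. Paw{\l}ucki's triangulations \cite{Paw}, and the use of
holomorphic extensions in its proof comes from G. Binyamini and D. Novikov
\cite{BN}. We also use, locally, the principle that semialgebraic manifolds
of bounded complexity have finitely many smooth types \cite{CS}.

The paper is arranged as follows. Section 2 contains notation and the facts
we quote. In Section 3 we find an ambient metric in which the foliation has
bounded local first integrals. In Section 4 we construct the metrics on the
leaves. Section 5 contains the index theorem, and in the last section we
discuss what remains open.

\section{Preliminaries}

From now on $\nu$ is a singular measured foliation of degree $q$ on $M$,
$U=\{\nu\ne0\}$, and $m=n-q$ is the dimension of the leaves. We assume
$m,q\ge1$; for $q=0$ the only leaf is $M$ and the metric of $M$ will do.
We fix a Riemannian metric $g$ on $M$. The letters $C$ and $c$ stand for
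positive constants which may change from line to line.

A Riemannian manifold has {\it bounded geometry} if every point is the
center of a chart of fixed radius in which the metric, its inverse and
their derivatives are uniformly bounded. A map, tensor or connection is
{\it bounded} if its coefficients and their derivatives are uniformly
bounded in such charts. For ambient objects this refers to derivatives of
all orders. For objects on the leaves it refers to orders up to a number
$r_0$, fixed once and large enough for the heat kernel estimates of
Section 5, and the bounds must not depend on the leaf.

The form $\nu$ orients the leaves and defines a holonomy invariant
transverse measure. So a Borel leafwise $m$-form $\beta$ has an integral
$\int_W\beta\wedge\nu$ over every saturated Borel set $W\subset U$. A Borel
family of relatively compact subsets of leaves also has a transverse
measure, obtained by marking a point in each of them. All leafwise objects
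below are Borel, and we freely discard saturated null sets.

\begin{defi}\label{def-res}
A resolution of $\nu$ consists of a metric $\hat g$ on almost every leaf
$L$ and a map $\hat e:L\to M$, homotopic to the inclusion, such that:
\begin{enumerate}
\item[{\rm(R1)}] $\hat g$ has bounded geometry and
$\int_U\vol_{\hat g}\wedge\nu<\infty$;
\item[{\rm(R2)}] $\hat e$ is bounded, and
$\int_W\hat e^*\beta\wedge\nu=\int_W\beta\wedge\nu$ for every closed
$m$-form $\beta$ on $M$ and every saturated Borel set $W$;
\item[{\rm(R3)}] there is a bounded, uniformly injective bundle map
$TL\to\hat e^*TM$ whose cokernel has a bounded flat connection.
\end{enumerate}
\end{defi}

\begin{lem}\label{stokes}
Let the leaves carry complete metrics of finite total volume. If $\gamma$
is a leafwise $C^1$ form of degree $m-1$ with
$\sup(|\gamma|+|d\gamma|)<\infty$, then $\int_Wd\gamma\wedge\nu=0$.
\end{lem}
{\bf Proof.} Write $\gamma=\iota_X\vol$. The flow $\phi_t$ of $X$ is
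complete and preserves the leaves. By invariance of the transverse measure,
$\int_W\phi_t^*\vol\wedge\nu$ does not depend on $t$. Since the divergence
of $X$ is uniformly bounded, we may differentiate at $t=0$. $\Box$

\medskip
A semialgebraic set has {\it complexity} at most $D$ if it is described by
at most $D$ polynomials of degree at most $D$. We use the following facts.
\begin{enumerate}
\item[(S1)] Boolean operations, images and semialgebraic choice of sections
preserve bounded complexity. Sets of bounded complexity have cell
decompositions into boundedly many cells of bounded complexity
\cite{BCR}, \cite{vdD}.
\item[(S2)] A $j$-dimensional set of bounded complexity in the unit cube
has bounded $j$-dimensional volume \cite{YC}.
\item[(S3)] Consider a semialgebraic family of $C^k$ submanifolds, together
with finitely many semialgebraic subfamilies and functions of the parameter.
The parameter space is a finite union of cells, each $C^k$ diffeomorphic to
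an open cube, with the following properties. Over each cell the family and
the subfamilies are topologically trivial, the functions are $C^k$, and the
total space is a $C^k$ manifold which projects submersively to the cell.
\end{enumerate}
The last fact combines Hardt's theorem and cell decomposition \cite{vdD}
with the statement that a definable function which is $C^k$ on every fiber
is jointly $C^k$ over each cell of a suitable decomposition of the base
\cite[Appendix]{FK}.

\section{Yomdin's procedure revisited}

We begin with polynomials. Let $\ka>0$ be small, with $1/\ka\in\bbZ$.
In the next lemma $C$ depends only on $n$, $r$, $\ka$, and the constant
in $O(\ka)$ only on $n$.

\begin{lem}\label{poly}
Let $P_1,\dots,P_D$ be polynomials on $\bbR^n$ of degree at most $r$ with
integer coefficients of modulus at most $H$, where $H\ge D+2$. Put
$\lambda=D^{2^n}\log H$. There is a smooth diffeomorphism $\Phi$ of
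$\bbR^n$, supported in $[-4,4]^n$ and moving points by $O(\ka)$, such that
for $1\le|\al|\le r+1$
$$
|\pa^\al\Phi|\le C\lambda^{|\al|}\,,\qquad
|\pa^\al(P_i\circ\Phi)|\le C\lambda^{|\al|}\big(|P_i\circ\Phi|+1\big)\,,
$$
the second inequality holding on $\Phi^{-1}([-1,1]^n)$.
\end{lem}
{\bf Proof.} Call a holomorphic function on a polydisc {\it level} if
$\sup|f|\le C\inf|f|$. The zero function is allowed. We first construct a
linear map $A=1+O(\ka)$, integers $k_i\le CD^{2^n}$ and a map
$\Psi:\prod[0,k_i]\to[-2,2]^n$ such that:
\begin{enumerate}
\item[(a)] $\Psi_i$ depends only on $u_1,\dots,u_i$, increases weakly from
$-2$ to $2$ as a function of $u_i$, and differs from $4u_i/k_i-2$ by at
most $\ka$;
\item[(b)] $|\Psi(u)-\Psi(u')|\le H^C|u-u'|^{1/C}$;
\item[(c)] if no $u_i$ is an integer, $\Psi$ extends holomorphically, with
modulus at most $C$, to the polydisc about $u$ with radii
${\rm dist}(u_i,\bbZ)/C$, and there all $P_j\circ A\circ\Psi$ are level.
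\end{enumerate}

We argue by induction on $n$, for all degrees, the case $n=0$ being empty.
Write $x=(x',y)$ and discard the zero polynomials. Substitute $x'+ty$ for
$x'$, where $|t|\le\ka$ and $t$ is rational with denominator at most $CD$.
For suitable $t$ every $P_j$ then has a constant leading coefficient in $y$.

For each pair $P_i,P_j$ consider the following list of numbers: the
half-sums of two (possibly equal) complex roots of $P_i(x',\cdot)$, the same
for $P_j$, and the multiples of $\ka$ in $[-2,2]$. Let $R_{ij}(x',y)$ be the
monic polynomial whose roots are the differences of the numbers in this
list. The coefficients of all $R_{ij}$ are at most $CD^2$ polynomials in
$x'$. They have bounded degree and, after clearing denominators, integer
coefficients of size $H^C$. Apply the inductive hypothesis to them, and let
$\Delta$ be one of the resulting polydiscs.

At a non-zero root of $R_{ij}=\sum c_ky^k$ the two largest terms have
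comparable moduli. Since the $c_k$ are level, the modulus of this root is
comparable to one of the numbers $|c_k/c_l|^{1/(l-k)}$ evaluated at the
center of $\Delta$. There are boundedly many such numbers. Hence a root
followed along a path in $\Delta$ either stays zero or changes its modulus
by a bounded factor. So the multiplicities in each list are constant on
$\Delta$. It follows that the members of the lists are holomorphic
functions, and all their differences are level.

Now let $x'$ be real. For each interval $[l\ka,(l+1)\ka]\subset[-2,2]$ take
its endpoints and the real parts of all roots of all $P_j$, truncated to
this interval. Arrange all these numbers, with repetitions, as
$-2=a_0\le\dots\le a_{k_n}=2$, so that each interval takes up the same
number of steps. The $a_i$ satisfy a H\"older estimate as in (b), because
roots of monic polynomials do. They belong to our lists. Hence on the real
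part of $\Delta$ each $a_i$ agrees with one of our holomorphic functions. Put
$$
\Psi_n=a_i+s(a_{i+1}-a_i)\,,\qquad s=u_n-i\in[0,1]\,.
$$
Let $\zeta$ be a root of $P_j$ and suppose that $s\le1/2$, the other case
being symmetric. Then
$$
\Psi_n-\zeta=(a_i-\zeta)+s(a_{i+1}-a_i)\,.
$$
At the center of the polydisc ${\rm Re}\,\zeta\notin(a_i,a_{i+1})$, so each
term on the right has modulus at most $2|\Psi_n-\zeta|$. Both terms are
level. By Cauchy's estimate, after shrinking the radii by a constant factor,
each of them differs from its central value by at most one eighth of the
modulus of that value. So $\Psi_n-\zeta$ is level, and so is the product
over the roots of $P_j$. This completes the induction.

Next we smooth $\Psi$. Let $\tau=H^{-B}$ and $\sigma=H^{-B'}$ with constants
$1\ll B'\ll B$. Choose smooth non-decreasing functions
$\theta_i:\bbR\to[0,k_i]$, equal to $l$ on $[l-\frac1{10},l+\frac1{10}]$ for
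$l=0,\dots,k_i$, such that
$$
|\theta_i^{(j)}|\le C(\log H)^j\big({\rm dist}(\theta_i,\bbZ)+\tau\big)\,,
\qquad 1\le j\le r+2\,.
$$
Such functions are obtained by joining exponentials. On a ball of radius
$c/\log H$ each $\theta_i$ either stays at distance at least $\tau$ from
$\bbZ$ or stays within $3\tau$ of an integer. In the latter case replace it
by a nearby non-integer constant. By (b) this changes $\Psi\circ\theta$ by at
most $H^C\tau^{1/C}$. By (c) and Cauchy's estimates the resulting map $G$
satisfies
$$
|\pa^\al G|\le C(\log H)^{|\al|}\,,\qquad
|\pa^\al(P_j\circ A\circ G)|\le C(\log H)^{|\al|}|P_j\circ A\circ G|\,.
$$
Convolve $\Psi\circ\theta$ with a non-negative mollifier of width $\sigma$.
On the concentric ball of half the radius the result is within $H^{-B'/2}$
of $G$ in $C^{r+1}$. After rescaling $[0,k_i]$ to $[-2,2]$ we get a smooth map
$\widetilde\Psi$ such that $A\circ\widetilde\Psi$ obeys the estimates of the
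lemma. It is still triangular and monotone, and $\widetilde\Psi_i=\pm2$ for
$\pm u_i\ge2$.

Let $b$ be a smooth non-decreasing function with $b=0$ on $[-2,2]$ and
$b(u)=u\mp2$ for $\pm u\ge2+\ka$. The function
$$
\psi_i=(1-\sigma)\big(\widetilde\Psi_i+b(u_i)\big)+\sigma u_i
$$
has positive derivative in $u_i$ and equals $u_i$ for $|u_i|\ge3$. Let $E_i$
replace $u_i$ by $u_i+\chi_i(\psi_i-u_i)$. Here $\chi_i$ is a cutoff function
of the other coordinates, equal to $1$ on $[-2,2]^{n-1}$ and supported in
$[-3,3]^{n-1}$. Each $E_i$ is a diffeomorphism preserving $[-2,2]^n$, and on
this cube $E=E_1\circ\dots\circ E_n$ equals $(\psi_1,\dots,\psi_n)$. The map
$\Phi=AEA^{-1}$ has the required properties. $\Box$

\medskip
Multiply $g$ by a large constant, so that its balls of radius $100n$ are
nearly Euclidean. We call a metric on $M$ {\it standard} if it is isometric
to $t^2g$ with $t\ge1$. Standard metrics have uniformly bounded geometry.
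For a form $\xi$ we write $|\xi|_{g',r}=\max_{k\le r}|\nabla^k\xi|_{g'}$.
Put
$$
\de=1/(5n)\,.
$$

\begin{lem}\label{step}
There are $r\ge1/\de$ and $C$ such that the following holds for all small
$\eta>0$. If $g'$ is standard and $\xi$ is a $q$-form with
$|\xi|_{g',r}\le1$, then there is a metric $g''\ge4g'$, isometric to
$\eta^{-2\de}g'$, such that:
\begin{enumerate}
\item[{\rm(i)}] the identity map $(M,g'')\to(M,g')$ and its inverse are
bounded, with bounds that may depend on $\eta$ but not on $g'$ and $\xi$;
\item[{\rm(ii)}] if $|\xi|_{g'}(x)\le\eta$, then $|\xi|_{g'',r}\le C\eta$ on
the $g''$-ball of radius $3$ about $x$.
\end{enumerate}
\end{lem}
{\bf Proof.} Cover $M$ by the cubes $[-\frac12,\frac12]^n$ of normal charts
of $g'$. Color the charts with $c_0=c_0(n)$ colors so that the cubes
$[-4,4]^n$ of one color are disjoint. We construct diffeomorphisms $\Phi_i$,
supported in the charts of color $i$, such that the derivatives of
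$\Phi_1\circ\dots\circ\Phi_i$ of order $j\le r+1$ are at most $Cs_i^{-j}$.
We start with $s_0=1$.

In a chart of color $i$ let $f$ be the vector of coefficients of $\xi$,
composed with $\Phi_1\circ\dots\circ\Phi_{i-1}$. Divide $[-1,1]^n$ into cubes
of side about $t=s_{i-1}\eta^{1/r}$. By Taylor's formula and rounding, on
each of them
$$
f=\eta P+R\,,\qquad |\pa^\al R|\le C\eta\,t^{-|\al|}\quad(|\al|\le r)\,.
$$
Here the components of $P$ are polynomials of degree less than $r$ with
integer coefficients of size $\eta^{-C}$. Apply Lemma \ref{poly} to all these
$O(t^{-n})$ polynomials at once, and let $\Phi_i$ be the result. We may take
$s_i=t^{c_1}$ with $c_1=c_1(n)$. At the points which $\Phi_i$ sends to
$[-1,1]^n$ we then have
\begin{equation}\label{slow}
|\pa^\al(f\circ\Phi_i)|\le Cs_i^{-|\al|}\big(|f\circ\Phi_i|+\eta\big)\,,
\qquad|\al|\le r\,.
\end{equation}
By the chain rule this inequality survives composition with the later maps,
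with $s_{c_0}$ in place of $s_i$.

Choose $\ka$ so that all the maps together move points by less than $1/4$.
Then the coefficients of $\xi$, composed with
$\Phi=\Phi_1\circ\dots\circ\Phi_{c_0}$, satisfy (\ref{slow}) everywhere.
Moreover $s_{c_0}=\eta^{c_2/r}$ with $c_2=c_2(n)\ge1$. Take $r>c_2/\de$ and
$g''=\Phi_*(\eta^{-2\de}g')$.

In the metric $\eta^{-2\de}g'$ on the source, the derivatives of $\Phi$ of
orders $1,\dots,r+1$ are small, and (\ref{slow}) holds with the factor
$Cs_i^{-|\al|}$ replaced by $1$. This gives $g''\ge4g'$ and, by Gronwall's
inequality, (ii). For fixed $\eta$ only finitely many lists of integer
polynomials occur, and this gives (i). $\Box$

\medskip
Thus one step multiplies the volume by $\eta^{-n\de}$, and near the
points where the form is small it multiplies the $C^r$ norm by $C\eta$.
We now iterate.

\begin{pred}\label{ambient}
There are an open set $V\subset U$ of full measure in $U$, a complete metric
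$g_V$ of bounded geometry on $V$, and a proper function $\ell\ge1$ on $V$
with bounded differential, such that:
\begin{enumerate}
\item[{\rm(i)}] $|\nu|_{g_V}\le Ce^{-\ell}$ and
$\vol\{\ell\le t\}\le Ce^{3n\de t}$;
\item[{\rm(ii)}] the inclusion $(V,g_V)\to(M,g)$ is bounded and
$g_V\le e^{C\ell}g$;
\item[{\rm(iii)}] on each ball of radius $c$ there is a bounded map $p$ to
$\bbR^q$ such that, with $dp=dp_1\wedge\dots\wedge dp_q$,
$$
|dp|\ge e^{-C\ell}\,,\qquad\nu=a\,dp\,,\qquad\sup|a|\le C\inf|a|\,.
$$
\end{enumerate}
\end{pred}
{\bf Proof.} We may assume $|\nu|_{g,r}\le1$. Fix a small $\eta$ and put
$\theta=\sqrt\eta$. Starting with $g_0=g$ and $K_0=M$, we construct standard
metrics $g_j$ and closed sets
$$
K_{j+1}=\{x\in K_j:|\nu|_{g_j}(x)\le\eta\theta^j\}
$$
such that
\begin{equation}\label{small}
|\nu|_{g_j,r}\le\theta^j\quad\mbox{within $g_j$-distance $3$ of }K_j\,.
\end{equation}
To get $g_{j+1}$, apply Lemma \ref{step} to $c\,\theta^{-j}\chi\nu$. Here
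$\chi$ is a bounded cutoff equal to $1$ within distance $2$ of $K_j$ and
supported within distance $3$, and $c$ does not depend on $\eta$. Since
$C\eta/c\le\theta$, we obtain (\ref{small}) for $j+1$. From now on constants
may depend on $\eta$.

For $l\le j$ the identity map $(M,g_j)\to(M,g_l)$ is bounded uniformly in $j$
and $l$. Indeed, it is a composition of uniformly bounded maps which contract
by $1/2$. By induction on $k$ the chain rule bounds its $k$-th derivative by
$C_k2^{l-j}$. The first derivative of its inverse is at most $C^{j-l}$.

Let $V=M\setminus\bigcap K_j$. The density $|\nu|\,\vol$ is the product of
the leafwise volume and the transverse measure, so it increases with the
metric. Hence
$$
\int_{K_j}|\nu|_g\vol_g\le\int_{K_j}|\nu|_{g_j}\vol_{g_j}
\le C\theta^{(1-2n\de)j}\longrightarrow0\,,
$$
and $V$ has full measure in $U$.

Choose $g_j$-bounded cutoffs $\beta_j$, equal to $1$ within distance $1$ of
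$K_j$ and supported within distance $2$. Since $g_{j+1}\ge4g_j$, we have
$\beta_j=1$ on the support of $\beta_{j+1}$. Put
$$
\ell=|\log\theta|\sum_j\beta_j\,,\qquad
g_V=e^{2\ell/r}\sum_j(\beta_j-\beta_{j+1})\,g_j\,.
$$
These sums are locally finite on $V$, and only consecutive metrics are mixed.
The function $\ell$ is proper with bounded differential. So $g_V$ is complete
and has bounded geometry. Properties (i) and (ii) follow from (\ref{small}),
from $\vol(M,g_j)\le C\theta^{-2n\de j}$ and from $1/r\le\de$.

Let $x\in V$ and let $l$ be such that $x\in K_l\setminus K_{l+1}$. Then
$l|\log\theta|\le\ell(x)$. On a $g_l$-ball of radius $c$ about $x$ the form
$\theta^{-l}\nu$ has modulus between $\eta/2$ and $1$. Its $k$-th derivative is
at most $1$ for $k\le r$ and at most $C_k\theta^{-l}$ for every $k$. So it is
always at most $C_k\theta^{-lk/r}$. Thus in the metric $\theta^{-2l/r}g_l$ a
constant multiple of $\nu$ is bounded and bounded away from zero near $x$.
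The Frobenius theorem gives a bounded first integral $p$, with $|dp|\ge c$,
on a ball of radius $c$ in this metric. Near $x$ the identity map from $g_V$
to this metric is bounded, and its inverse has derivative at most
$e^{C\ell}$. This proves (iii). $\Box$

\section{Sheets, finite type and resolutions}

The leaves need not have bounded geometry in the metric $g_V$, because $dp$
may be very small. However, at a slightly smaller scale they are very close
to algebraic sets of bounded degree. In this section we show that this is
enough.

We first treat immersions which are exactly semialgebraic. The hyperplanes
$y_i\in\bbZ$ divide $\bbR^N$ into open {\it faces} of all dimensions. A
{\it sheet} of a map $F:L\to\bbR^N$ is a component of the preimage of an
open cube with integer vertices. Fix a coordinate projection
$\pr:\bbR^N\to\bbR^{N_0}$, where $N\ge N_0\ge2$, and a bounded semialgebraic
set $\cW\subset\bbR^N\times{\rm Gr}_m(\bbR^{N_0})$. Given $k,R,D$, we call a
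$C^k$ map $F$ of an $m$-manifold $L$ {\it simple} if:
\begin{itemize}
\item $F$ is transverse to all faces;
\item $\pr\,F$ is an immersion and $(F(x),d(\pr\,F)T_xL)\in\cW$ for all $x$;
\item every sheet over a cube of side at most $R$ is embedded by $F$ as a
closed submanifold of this cube, of complexity at most $D$.
\end{itemize}
A {\it structure} on $L$ is a pair $(G,\varphi)$, where $G:L\to\bbR^N$ is a map
and $\varphi:TL\to\bbR^{N_0}$ is a fiberwise linear injection, such that $G(x)$
lies in the same face as $F(x)$ and $(G(x),\varphi(T_xL))\in\cW$. An example
is the pair $(F,d(\pr\,F))$.

\begin{lem}\label{finite}
There are $k$ and $R$, depending only on $N$ and $r_0$, such that every simple
map has a structure $(G,\varphi)$ with the following properties. The metric
induced by $\varphi$ has bounded geometry, $G$ and $\varphi$ are bounded, and
every component of the preimage of a face has bounded volume. The bounds
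depend only on $\cW$ and $D$. The structure is a Borel function of the images
of the sheets.
\end{lem}
{\bf Proof.} Put $a=2^N$. Tile $\bbR^N$ by integer cubes of side $4a$ and
color them with $a$ colors according to the parity of their positions. Only
finitely many tiles matter, since $\cW$ is bounded. Write $Q^s$ for the tile
$Q$ enlarged by the margin $s$. For tiles of one color the cubes $Q^{a+3}$ are
disjoint. Let $R_i=20ai$ and $R=3R_a$.

For a tile $Q$ of color $i$ consider all connected closed $C^k$ submanifolds
of the interior of $Q^{R_i}$ which have complexity at most $D_i$ and satisfy
the first two conditions above. Here $D=D_a\le\dots\le D_1$ are chosen so that
passing to sheets over cubes of earlier colors respects the bounds. These
submanifolds form a semialgebraic family $X_t$, and by semialgebraic choice
we may assume that each occurs once. Using (S3), successively for
$i=1,\dots,a$, divide the parameter space into finitely many cells over which
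the family is $C^k$. We also require the following, for each tile $Q'$ of
color $j<i$ with $Q'^{R_j}\subset Q^{R_i}$. As $t$ ranges over a cell, the
parameter of each sheet of $X_t$ over $Q'^{R_j}$ is a $C^k$ function of $t$ with
values in a single cell.

We modify the structure $(F,d(\pr\,F))$ in $a$ steps. Step $i$ changes it only
over the cubes $Q^{a+2}$ of color $i$, by a rule which depends only on the
sheet over $Q^{R_i}$. Let $\Omega_i$ be the union of the cubes $Q^{a+1-i+j}$,
where $Q$ runs over the tiles of all colors $j\le i$. After step $i$ the
following will hold over every cell of a later color, near the corresponding
cube $Q^{a+2}$. The structure depends differentiably on $t$. Moreover the part
of the family lying over $\Omega_i$ has a flat connection which is tangent to
the faces and preserves the structure.

Take a tile $Q$ of color $i$ and one of its cells, identified with a cube
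centered at $0$. Let $\Omega'$ be $\Omega_{i-1}$ with all margins reduced by
one. By transversality and a partition of unity, the family $X_t\cap Q^{a+2}$
has a connection which is tangent to the faces and agrees with the given one
over $\Omega'$. Transport along rays gives face-preserving diffeomorphisms
$$
\tau_t:X_0\cap Q^{a+2}\to X_t\cap Q^{a+2}\,.
$$
Let $S_t$ be the current structure on $X_t$, pulled back by $\tau_t$. Choose a
cutoff $\chi$ on $X_0$, equal to $1$ on $Q^{a+1}$ and to $0$ near the boundary
of $Q^{a+2}$. Replace $S_t(y)$ by
$$
S_{(1-\chi(y))t}(y)\,.
$$
This is again a structure, since the conditions on a structure are pointwise.
It is unchanged near the boundary. It is also unchanged over $\Omega'$, where
$S_t$ does not depend on $t$. Over $Q^{a+1}$ it is preserved by the flat
connection defined by the trivialization $\tau$. On the overlap with $\Omega'$
this connection equals the old one, because the old one is flat and the cell is
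simply connected. These connections pull back to the cells of later colors.
This completes the step.

Each step costs at most two derivatives, so $k=r_0+2a+2$ is enough. In the
end, over each cube $Q^1$, every sheet is isomorphic, together with its
structure and its decomposition by faces, to a piece of one of the finitely
many compact models $X_0\cap Q^{a+2}$. All the bounds follow. $\Box$

\medskip
We now map the leaves to a Euclidean space. Fix an isometric embedding
$e:M\to\bbR^{N_0}$. For $x\in V$ let $\Pi(x)$ be the orthogonal projection of
$\bbR^{N_0}$ onto $T_xL$. Let $\cN$ be the normal bundle of the foliation, with
its flat Bott connection along the leaves. Put
$$
\ve=\ve_0e^{-\de\ell}\,.
$$
Cover $V$ by $g_V$-balls $B_\al$ of radii $\ve(x_\al)$ whose centers $x_\al$
form a net at this scale. Color them, with a number of colors independent of
the small constant $\ve_0$, so that the balls $10B_\al$ of one color are
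disjoint. Let $p_\al$ be a first integral on $10B_\al$ given by
Proposition \ref{ambient}. Let $\chi_\al$ be a fixed semialgebraic cutoff of
class $C^{k+3}$ in rescaled normal coordinates, equal to $1$ on $B_\al$ and
supported in the interior of $2B_\al$. Below $\ka$ is a new small constant.

We need a metric on $\cN$ which is almost parallel. Take a cover of $V$, of
bounded multiplicity, by balls of fixed radius with first integrals $p^\beta$.
Choose bounded cutoffs $\psi_\beta$, supported in the concentric balls of half
the radius, with $\max_\beta\psi_\beta=1$. Put
$$
g_\cN=\sum_\beta\psi_\beta^J\sum_i(dp^\beta_i)^2\,.
$$
Each inner sum is parallel along the leaves and is at most $e^{C\ell}g_\cN$.
Fix $J$ with $J\de\ge C$. On $10B_\al$ the function $\psi_\beta$ varies by
$O(\ve)$. So for any $\ka'>0$ the function $\psi_\beta^J$ varies by at most
$\ka'\psi_\beta^J+C_{\ka'}\ve^J$. Hence, for small $\ve_0$,
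\begin{equation}\label{parallel}
\mbox{parallel transport within $10B_\al$ preserves $g_\cN$
up to a factor $1+\ka$.}
\end{equation}

Identify $\cN$ with the orthogonal complement of $TL$ in $TM$. Let
$\jmath:(\cN,g_\cN)\to\bbR^{N_0}$ be the isometric factor in the polar
decomposition of this identification. Apply the Gram--Schmidt process for
$g_\cN$ to the frame of $\cN$ dual to the differentials of the components of
$p_\al$, and let $v_\al$ be the image of the result under $\jmath$. Define
\begin{equation}\label{F}
F=\Lambda\cdot\Big(e,\ \Pi,\
\Big(\sum_{\al\ {\rm of\ color}\ i}\chi_\al\cdot(1,v_\al)\Big)_i\,\Big):
V\to\bbR^N\,.
\end{equation}
The number $N$ determines $k$ and $R$, and we take $\Lambda$ much larger than
$R/\ka$. Let $\cW$ consist of the pairs $(y,T)$ such that $y$ lies in a large
cube and the projection onto $T$ is within $\ka$ of the $\Pi$-component of
$y/\Lambda$.

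\begin{pred}\label{simple}
For small $\ve_0$ almost every leaf lies in $V$, and there is a map
$\tF:V\to\bbR^N$ with the following properties. It is simple on almost every
leaf, with one and the same $D$. The leafwise $C^1$ norm of $\tF-F$ in the
metric $g_V$ is at most $1$. The family of components of preimages of faces in
the leaves has finite transverse measure.
\end{pred}
{\bf Proof.} In normal coordinates on $10B_\al$ the map $F$ is a semialgebraic
function of the $1$-jets of boundedly many bounded maps. These are $e$, the
first integrals, the $\psi_\beta$ and the changes of coordinates. By
Proposition \ref{ambient}, and since $e^\ell\le\ve^{-1/\de}$, this function has
derivatives up to order $k+3$ of size $\ve^{-C}$ in an $\ve^C$-neighborhood of
the relevant jets. Similarly, the inverse of $F$ and a right inverse of the
differential of $p_\al$ have norms at most $\ve^{-C}$.

Replace all these bounded maps by their Taylor polynomials of degree $b$ at
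$x_\al$. We get semialgebraic maps $F_\al$ and $P_\al$, of complexity depending
only on $b$, which differ from $F$ and $p_\al$ by $C_b\ve^{b-C}$ in $C^2$. The
exponents $C$ do not depend on $b$. We choose $b$ large and then $\ve_0$ small,
so that this error is negligible compared with every power $\ve^C$ used below.

For each $z$ the sets $\{p_\al=z\}$ and $\{P_\al=z\}$ are then $C^1$-close
graphs over each other in $9B_\al$. By (S1) this has the following consequence.
\begin{enumerate}
\item[$(*)$] If $2B_\beta$ meets $2B_\al$, then $\{p_\al=z\}\cap2B_\beta$ lies
in boundedly many components of $\{p_\al=z\}\cap3B_\beta$. In particular
$p_\beta$ takes boundedly many values on it.
\end{enumerate}
Also $p_\al(2B_\al)\subset P_\al(3B_\al)$. By (S1) the latter set is the image
of a $q$-dimensional subset of $3B_\al$ of bounded complexity. By (S2) its
measure is at most $C\sup|dp_\al|$. Since $\nu=a\,dp_\al$, any family of
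subsets of leaves with boundedly many members in each set
$\{p_\al=z\}\cap2B_\al$ has transverse measure at most
$C\sup|\nu|_{g_V}\le Ce^{-\ell(x_\al)}$. Since $4n\de<1$,
\begin{equation}\label{sum}
\sum_\al e^{-\ell(x_\al)}\le C\int_Ve^{-\ell}\ve^{-n}\,\vol_{g_V}<\infty\,.
\end{equation}

Fix a flow box with compact closure in $U$. A plaque which meets both $V$ and
its complement meets balls $B_\al$ with arbitrarily large $\ell(x_\al)$. By
$(*)$ and (\ref{sum}) such plaques form a null set. Since $V$ has full measure,
almost every leaf lies in $V$.

Let $\rho_{\al,z}$ be the nearest point projection onto the manifold
$X_{\al,z}=F_\al(\{P_\al=z\})$. It is defined within distance $\ve^C$ of the
image of $\{P_\al=z\}\cap8B_\al$, and its first two derivatives are at most
$\ve^{-C}$. If $\al$ has color $i$, let $y_i$ be the coordinate in which $F$
equals $\Lambda\chi_\al$ on $10B_\al$. Put
$$
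\Theta_{\al,z}(y)=y+\gamma(y_i/\Lambda)\big(\rho_{\al,z}(y)-y\big)\,,
$$
where $\gamma$ is a semialgebraic $C^{k+3}$ function equal to $0$ below $1/3$ and
to $1$ above $2/3$. Starting with $F$, go through the colors and at each point
$x\in2B_\al$ compose the current map with $\Theta_{\al,p_\al(x)}$. The final map
$\tF$ is leafwise $C^k$ and is within $C_b\ve^{b-C}$ of $F$ in the leafwise $C^1$
norm. In particular it embeds each set $\{p_\al=z\}\cap2B_\al$, and it satisfies
the condition involving $\cW$.

Each point lies in some $B_\beta$. It is sent into some $X_{\beta,z'}$ at the
step of the color of $\beta$, and is then moved by boundedly many maps $\Theta$.
By $(*)$, therefore, $\tF(\{p_\al=z\}\cap2B_\al)$ is contained in an
$m$-dimensional semialgebraic set $Z$ of bounded complexity.

Consider a sheet of a leaf over a cube of side at most $R$. If it meets $B_\al$,
then $y_i>\Lambda/2$ on it, so it lies in $2B_\al$ and in one level of $p_\al$.
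Its image is a closed $m$-dimensional submanifold of the cube and is contained
in $Z$. Such a set is the closure of a union of $m$-cells of a stratification
of $Z$ compatible with the cube. So it has bounded complexity, and each level
contains boundedly many such sheets.

Finally add a small generic constant vector to $\tF$; this does not affect the
preceding argument. By the theorems of Sard and Fubini the map becomes
transverse to all faces on almost every leaf. The last assertion of the
proposition follows from (\ref{sum}). $\Box$

\begin{teo}\label{res}
Every singular measured foliation on a closed manifold has a resolution.
\end{teo}
{\bf Proof.} Apply Lemma \ref{finite} to the restriction of $\tF$ to each leaf.
Let $\hat g$ be the metric induced by $\varphi$. Let $\hat e$ be the composition
of $\pr\,G/\Lambda$ with the nearest point projection onto $M$. It is bounded
and uniformly close to the inclusion, hence homotopic to it. Condition (R1)
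follows from Lemma \ref{finite} and Proposition \ref{simple}.

Let us check (R2). Pull $\beta$ back to a tubular neighborhood of $M$ and then,
by $\pr/\Lambda$, to a neighborhood of the closed faces which meet the image of
$\tF$. Keeping the name $\beta$, we have to compare the integrals of
$F^*\beta$, $\tF^*\beta$ and $G^*\beta$. The first two are equal by
Lemma \ref{stokes}, applied to the metric $g_V$ and the transgression form of
the linear homotopy.

For the other two, define closed $(m-j)$-forms $b_\sigma$ on the closed faces
$\sigma$ of codimension $j\le m$ which meet the image. For $j=0$ put
$b_\sigma=\beta$. Given these forms in codimension $j<m$, choose primitives
$a_\sigma$ on the closed faces and put
$$
b_{\sigma'}=\sum_\sigma[\sigma:\sigma']\,a_\sigma|_{\sigma'}\,,
$$
where $[\sigma:\sigma']$ is the incidence number. These forms are closed, because
$\beta$ is globally defined and $\pa^2=0$. Let $f$ be $\tF$ or $G$. Integrate
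$f^*b_\sigma$ over each component of $\tF^{-1}(\sigma)$ in the leaves of $W$, and
let $I_j(f)$ be the integral of these numbers against the transverse measure,
summed over the faces of codimension $j$.

The components are compact manifolds with corners, and $f$ maps each of them to
the corresponding face. The integrals over them are uniformly bounded, by (S2)
for $\tF$ and by Lemma \ref{finite} for $G$. So all $I_j(f)$ converge absolutely,
and Stokes' theorem gives $I_j(f)=I_{j+1}(f)$. In codimension $m$ the components
are points and the $b_\sigma$ are constants. Hence $I_m(\tF)=I_m(G)$, which
proves (R2).

Let us check (R3). Since $G$ is Lipschitz and stays within bounded distance of
$F$, the map $F/\Lambda$ varies by at most $\ka$ on each $\hat g$-ball of a
sufficiently small fixed radius. If the center lies in $B_\al$, then by (\ref{F})
this ball lies in $2B_\al$, and $v_\al$ is constant on it up to $O(\ka)$.

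Use on each such ball a parallel frame of $\cN$ which is orthonormal at the
center. By (\ref{parallel}) it is within $O(\ka)$ of a constant rotation of the
Gram--Schmidt frame. So the matrix of $\jmath$ in it is constant up to $O(\ka)$.
The transition matrices between these frames are locally constant and bounded.
Mollify $\jmath$ on $(L,\hat g)$ at a fixed small scale, using parallel transport.
We obtain a map $\hat\jmath:\cN\to\bbR^{N_0}$ which is bounded in these frames and
is within $O(\ka)$ of $\jmath$.

The image of $\varphi$ is within $O(\ka)$ of the image of $\Pi$. So for small $\ka$
the orthogonal projection of $\varphi\oplus\hat\jmath$ onto $\hat e^*TM$ is a
bounded isomorphism
$$
TL\oplus\cN\to\hat e^*TM
$$
with bounded inverse. The Bott connection is the required flat connection. $\Box$

\section{The analytic index theorem}

Fix a resolution and a saturated Borel set $W\subset U$, and let $m$ be even.
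Suppose that on the universal covers of the leaves in $W$ we are given graded Dirac
operators $\cD$ with bounded coefficients, invariant up to isomorphism under deck
transformations. Let $P^\pm$ be the orthogonal projections onto the even and odd
$L^2$-kernels. Following M. Atiyah \cite{Atiyah} and A. Connes \cite{Connes}, we put
$$
\dim_W\ker\cD^\pm=\int_W\tr\,P^\pm(x,x)\,\vol_{\hat g}\wedge\nu
$$
and denote the difference of these two numbers by $\ind_W(\cD)$. The same definition
applies to operators on the leaves themselves.

The operators we need are the following. Let $E$ be a Hermitian bundle with
connection on $M$. On each leaf $\hat e^*E$ is isomorphic to the restriction of $E$.
If the universal covers of the leaves are spin, $\cD_E$ is their Dirac operator twisted
by $\hat e^*E$. This is always the case when $M$ is spin, since $\cN$ is flat.

In the Poisson case we say that a leaf satisfies the {\it Bohr--Sommerfeld condition} if
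$$
h^{-1}\int_S\om+\frac12\langle w_2(TL),S\rangle\in\bbZ
$$
for all spheres $S$ in it. Let $\hat\om$ be a bounded closed form cohomologous to $\om$.
Then the universal cover has a spin$^c$ structure with connection whose determinant line
has Chern form $2\hat\om/h$, and it is unique up to isomorphism. We denote its Dirac
operator, twisted by $\hat e^*E$, by $\cD_{E,h}$.

\begin{teo}\label{index}
Let $\nu$ be a singular measured foliation with even-dimensional leaves, and let
$W\subset U$ be a saturated Borel set.
\begin{enumerate}
\item[{\rm(i)}] For every resolution the $L^2$ harmonic forms on the leaves, or on their
universal covers, have finite dimension. If $4$ divides $m$, the index of the signature
operator equals $\int_WL(M)\wedge\nu$.
\item[{\rm(ii)}] If the universal covers of the leaves in $W$ are spin, then for every
resolution the kernel of $\cD_E$ has finite dimension and
$$
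\ind_W(\cD_E)=\int_W\widehat A(M)\,\ch(E)\wedge\nu\,.
$$
For a closed unimodular Poisson manifold this is the coefficient of $h^d$ in
$\int_W\ind_h(E)\,\mu$.
\item[{\rm(iii)}] Let $(M,\pi,\mu)$ be a closed unimodular Poisson manifold with $d=1$ or
with $\int_M|\pi^d|^{-1}\mu<\infty$. Then there are a resolution and a form $\hat\om$ such
that, whenever the leaves in $W$ satisfy the Bohr--Sommerfeld condition, the kernel of
$\cD_{E,h}$ has finite dimension and
$$
h^d\,\ind_W(\cD_{E,h})=\int_W\ind_h(E)\,\mu\,.
$$
\end{enumerate}
\end{teo}

The remainder of this section is the proof.

Let $k_t$ be the kernel of $e^{-t\cD^2}$. We use the standard properties of heat kernels in
bounded geometry \cite{BGV}, \cite{Roe}, which involve only finitely many derivatives of the
coefficients. For $t\ge t_0>0$ the kernel and its derivatives of order at most two are
uniformly bounded. As $t\to\infty$ it converges pointwise to the kernel of $P^++P^-$. As
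$t\to0$ the form $\str\,k_t(x,x)\,\vol$ converges uniformly to the Atiyah--Singer form.
Finally,
$$
\pa_t\,\str\,k_t(x,x)\,\vol=d\gamma_t\,,
$$
where $\gamma_t$ is a supertrace of Clifford multiplication composed with the kernel of
$\cD e^{-t\cD^2}$ on the diagonal. These quantities descend to the leaves. They are Borel,
because $k_t$ is the sum of a convergent series of convolutions of a local parametrix.

By (R1) the dimensions of the kernels are finite. By Lemma \ref{stokes} the integral
$\int_W\str\,k_t(x,x)\,\vol\wedge\nu$ does not depend on $t$. Comparing its two limits, we
see that $\ind_W(\cD)$ is the integral of the Atiyah--Singer form.

By (R3) the bundle $\hat e^*TM$ has two bounded connections. One is pulled back from $M$.
The other is the direct sum of the Levi-Civita connection of $\hat g$ and a flat connection.
Hence
$$
\widehat A(\hat g)-\hat e^*\widehat A(M)=d\gamma
$$
with bounded $\gamma$, and likewise for the $L$-form. Applying Lemma \ref{stokes} again, we get
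\begin{equation}\label{almost}
\ind_W(\cD_{E,h})=\int_We^{\hat\om/h}\,\hat e^*\big(\widehat A(M)\,\ch(E)\big)\wedge\nu\,,
\end{equation}
the same formula without $e^{\hat\om/h}$ for $\cD_E$, and $\int_W\hat e^*L(M)\wedge\nu$ for the
signature. Now (i) and (ii) follow from (R2) and Proposition \ref{nu}.

Let us prove (iii) for $d=1$. Start with any resolution. Choose a Borel maximal $c$-separated
set of points on the leaves, with $c$ much smaller than the injectivity radius. Let $\chi_i$ be a
partition of unity subordinate to the discs of radius $2c$ about these points. The numbers
$m_i=\int\chi_i\om\ge0$ have integral $\mu(W)$ over $W$ with respect to the transverse measure.

Inside the disc of radius $c/3$ stretch an annulus radially into a cylinder of length $1+m_i$.
The new metric has bounded geometry and finite total volume. The identity map to the old metric is
bounded. Rescaling the radial direction gives a bounded isomorphism of the two tangent bundles with
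bounded inverse. So we still have a resolution. Let $\hat\om$ be a bounded form supported on the
cylinders, with integral $m_i$ over the $i$-th one. It is cohomologous to $\om$ on each leaf, and
$\int_W\hat\om\wedge\nu=\mu(W)$. The assertion follows from (\ref{almost}), (R2) and (\ref{leafwise}).

Finally suppose that $|\pi^d|^{-1}$ is integrable. Let $\hat e$ be the inclusion and let $\hat g$ be
the quotient of the metric of $T^*M$ under $\pi^\sharp:T^*M|_L\to TL$. If $X_a$ are the Hamiltonian
fields of the components $e_a$ of the isometric embedding $e$, then the inverse of $\hat g$ is
$\sum X_a\otimes X_a$, and the brackets $[X_a,X_b]$ are linear combinations of these fields with
coefficients in $C^\infty(M)$.

For such fields B. Street's uniform Frobenius theorem \cite{Street} provides, at every point, an
injective chart of the leaf of fixed radius. In these charts the $X_a$ are bounded with all derivatives
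and span the tangent space uniformly. Therefore $\hat g$ has bounded geometry and the inclusion is
bounded. So is $\om$, since $\om(X_a,X_b)=\pm\{e_a,e_b\}$. Moreover
$$
\vol_{\hat g}\wedge\nu=\big|\pi^d/d!\big|^{-1}\mu\,,
$$
which gives (R1), while (R2) is trivial.

The adjoint of $\pi^\sharp$ is a bounded isometric embedding of $TL$ into $T^*M\cong TM$. Its complement
is the conormal bundle, on which the flat Bott connection is
$$
\nabla_{X_a}\Big(\sum_bs_b\,de_b\Big)=\sum_b\big(X_a(s_b)\,de_b+s_b\,d\{e_a,e_b\}\big)\,.
$$
It is bounded, so (R3) holds. With $\hat\om=\om$, Equations (\ref{almost}) and (\ref{leafwise}) give
(iii). The theorem is proved. $\Box$

~\\
{\bf Remark.} If $n\le4$, then either $d=1$ or $n=2d$. In the latter case $\nu$ is a non-zero constant
and $M$ is symplectic. So part (iii) applies to every closed unimodular Poisson manifold of dimension at
most four.

\section{Concluding remarks}

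\subsection{What the singularities change}

The resolution of Theorem \ref{res} is not canonical, but by Theorem \ref{index} the indices of the Dirac
and signature operators do not depend on it. Since $W$ is arbitrary, the theorem determines the integral
of the top coefficient of the index density of \cite{DR} over every saturated set of spin leaves, and not
only over $M$.

Condition (R3) is a stable one and says nothing about the Euler class. The average Euler characteristic of
the leaves is finite, by part (i) of Theorem \ref{index}, but it does depend on the singularities. For
example, if $f$ is the height function on $S^3$, then $\nu=df$ is exact, while all its leaves are spheres.

\subsection{The lower coefficients of the algebraic index}

The form $\om$ is unbounded near the singular set. A metric in which it is bounded has to be refined by
different factors in different directions, and the resulting local configurations need not have bounded
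complexity. For this reason Lemma \ref{finite} does not yield part (iii) of Theorem \ref{index} in general.
We expect that the statement is nevertheless true.

\begin{conj}
The conclusion of part {\rm(iii)} of Theorem \ref{index} holds for every closed unimodular Poisson manifold.
\end{conj}

\end{document}
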